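\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Cy}{{\mathcal{C}}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Subcritical problems for the square root of the Laplacian]
{A short proof of regularity and a priori bounds for subcritical problems involving the square root of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Cabr\'e and Tan on existence, regularity, and a priori bounds for positive solutions of $A_{1/2}u=u^{p}$, in every smooth bounded domain and for every subcritical power. The key point is that all positive solutions are stable in a fixed family of balls covering the boundary. The proof uses no blow-up, Liouville theorem, Green function estimate, or fractional Sobolev space.
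\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{main}
\begin{cases}
A_{1/2}u=u^{p}&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
u>0&\text{in }\Omega,
\end{cases}
\end{equation}
posed in a smooth bounded domain $\Omega\subset\R^{n}$, $n\ge1$. If $\{\varphi_{k}\}$ is an orthonormal basis of $L^{2}(\Omega)$ made of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_{k}$, the operator is determined by $A_{1/2}\varphi_{k}=\lambda_{k}^{1/2}\varphi_{k}$. We always assume that the power is subcritical:
\begin{equation}\label{sub}
p>1\qquad\text{and}\qquad \sigma:=n+1-p(n-1)>0.
\end{equation}
This means $1<p<\frac{n+1}{n-1}$ when $n\ge2$, and allows every $p>1$ when $n=1$.

Cabr\'e and Tan \cite{CT} proved that \eqref{main} has a solution, that all its weak solutions are classical, and that they obey a common bound. These are Theorems 1.1 and 1.3 of \cite{CT}, and we prove both in full. Weak solutions are understood as in \cite{CT}; see \eqref{weak} below.

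\begin{teo}\label{teo-reg}
Assume \eqref{sub}. Then \eqref{main} has a weak solution, and every weak solution belongs to $C^{2,\alpha}(\overline\Omega)$ for all $0<\alpha<\min\{1,p-1\}$.
\end{teo}

The existence part is the usual constrained minimization, exactly as in \cite{CT}. The work lies in the regularity. In \cite{CT} it comes from a Brezis-Kato iteration followed by three different reflection arguments, which deal with the edge of the cylinder $\Omega\times(0,\infty)$. Here it comes from Taylor's formula along the axis of the cylinder, and elliptic estimates are applied only away from the edge. Reading smoothness from the growth of a Poisson integral is a classical idea; see \cite[Chapter V]{St}. Sharper linear results, which we do not need, are due to Caffarelli and Stinga \cite{CS} and to Grubb \cite{Gr}.

For the equation $-\Delta u=u^{p}$, a priori bounds go back to Gidas and Spruck \cite{GS} and to de Figueiredo, Lions, and Nussbaum \cite{FLN}. Their counterpart for \eqref{main} is the following.

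\begin{teo}\label{teo-ap}
Assume \eqref{sub}. Then every weak solution of \eqref{main} satisfies
\begin{equation}\label{reverse}
\int_{\Omega}u^{p+1}\le C(\Omega)\,\frac{(p+1)^{2}}{(p-1)\,\sigma}\int_{\Omega}u^{2}
\end{equation}
and
\begin{equation}\label{bound}
\|u\|_{L^{\infty}(\Omega)}\le C(p,\Omega).
\end{equation}
\end{teo}

Theorem 1.3 of \cite{CT} is \eqref{bound} for $n\ge2$. Two routes to it are known. The first, taken in \cite{CT}, is the blow-up method of \cite{GS}. It requires a compactness argument up to the boundary, a Liouville theorem in $\R^{n}$ (Li and Zhu \cite{LZ}, Ou \cite{Ou}), and a second one in a half-space. Later work on Liouville theorems of this kind includes \cite{Xi,DQ,MW}. The second route is that of \cite{FLN}. There one obtains a local $L^{1}$ bound from the first eigenfunction, turns it into a pointwise bound near $\partial\Omega$ using monotonicity along a cone of directions, deduces gradient bounds, and applies the Pohozaev identity. Choi \cite{Ch} gave a proof of Pohozaev type for $A_{1/2}$, based on a local identity whose remainder is estimated with the Green function of the cylinder; see also \cite{CKL}. His is the closest proof to ours.

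We keep the local Pohozaev identity, but replace the estimates leading up to it by one observation: \emph{all solutions are stable in a fixed ball around each boundary point} (Proposition \ref{prop-stable}). One test function then bounds the energy near the boundary by $C\int_{\Omega}u^{2}$, which is all that the identity needs. No preliminary $L^{1}$, pointwise, or gradient bound is required, and \eqref{bound} follows from \eqref{reverse} without iteration.

The stability comes from combining two known ideas. One is the method of moving spheres \cite{LZ}, with the small domain argument of Berestycki and Nirenberg \cite{BN}. We center the spheres outside the domain, as Xiang \cite{Xi} did in a quarter plane. The other, used for plane reflections by Pacella \cite{Pa}, is that for a convex nonlinearity the reflected solution minus the solution is a supersolution of the linearized problem. The passage from a positive supersolution to stability, and from stability to an energy estimate, is standard; see \cite{Du}. Stability and the Pohozaev identity were also used together by Bahri and Lions \cite{BL}, for solutions of bounded Morse index.

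\begin{remark}{\rm
No result of \cite{CT}, or of the other papers just mentioned, is used below. The symmetry theorem of \cite{CT}, its half-space Liouville theorem, and its results for the critical power are separate statements, which we neither need nor reprove.}
\end{remark}

Section \ref{sec-pre} describes weak solutions in terms of the Poisson semigroup. Theorem \ref{teo-reg} is proved in section \ref{sec-reg}, the stability property in section \ref{sec-stable}, and Theorem \ref{teo-ap} in section \ref{sec-ap}.

\section{Preliminaries: weak solutions and the Poisson semigroup}\label{sec-pre}

We write $z=(x,y)$ for points of $\R^{n}\times\R$, and set
\[
\Cy=\Omega\times(0,\infty),\qquad \partial_{L}\Cy=\partial\Omega\times[0,\infty).
\]
We identify $\Omega$ with the base of $\Cy$, where the outer normal derivative is $\partial_{\nu}=-\partial_{y}$. The norm of $L^{q}(\Omega)$ is $\|\cdot\|_{q}$, and $C^{r}$ stands for $C^{k,r-k}(\overline\Omega)$, where $k$ is the integer part of $r$.

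Let $H$ be the space of functions in $H^{1}(\Cy)$ that vanish on $\partial_{L}\Cy$. By Poincar\'e's inequality in $x$, it is a Hilbert space with norm $\|\nabla v\|_{L^{2}(\Cy)}$. Since \eqref{sub} gives $(n-1)(p+1)<2n$, the classical trace theorem in $\Omega\times(0,1)$ shows that
\begin{equation}\label{trace}
\text{the trace map }H\to L^{p+1}(\Omega)\text{ is compact.}
\end{equation}
A \emph{weak solution} of \eqref{main} is the trace $u=v(\cdot,0)$ of a function $v\in H$ such that $u\ge0$, $u\not\equiv0$, and
\begin{equation}\label{weak}
\int_{\Cy}\nabla v\cdot\nabla\xi=\int_{\Omega}u^{p}\xi\qquad\text{for all }\xi\in H.
\end{equation}
Strict positivity will follow from Lemma \ref{lem-rep}.

For $g\in L^{1}(\Omega)$ and $t>0$, put
\[
g_{k}=\int_{\Omega}g\varphi_{k},\qquad P_{t}g=\sum_{k=1}^{\infty}e^{-t\sqrt{\lambda_{k}}}\,g_{k}\varphi_{k}.
\]
Recall that $\lambda_{k}\ge ck^{2/n}$ and that each norm $\|\varphi_{k}\|_{C^{m}}$ grows at most like a power of $\lambda_{k}$. Hence $(x,y)\mapsto P_{y}g(x)$ is smooth and harmonic in $\overline\Omega\times(0,\infty)$, vanishes for $x\in\partial\Omega$, and tends to zero uniformly as $y\to\infty$. Clearly $P_{t}P_{y}=P_{t+y}$.

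\begin{lema}\label{lem-P}
The operator $P_{t}$ preserves nonnegativity and is a contraction of $L^{\infty}(\Omega)$. Moreover,
\begin{align}
\|P_{t}g\|_{b}&\le Ct^{-n(1/a-1/b)}\|g\|_{a}&&\text{for }1\le a\le b\le\infty,\ t>0,\label{young}\\
\|P_{t}g\|_{C^{r}}&\le Ct^{-r}\|g\|_{\infty}&&\text{for }0\le r<3,\ 0<t\le1,\label{schauder}
\end{align}
with constants independent of $t$ and $g$.
\end{lema}

\noindent{\bf Proof.} Let $K_{t}(x)=c_{n}t\,(t^{2}+|x|^{2})^{-(n+1)/2}$ be the Poisson kernel of the half-space, which has integral one. If $0\le g\in C_{c}^{\infty}(\Omega)$, then $g_{k}$ decays faster than any power of $\lambda_{k}$. Thus $P_{y}g(x)$ is continuous in $\overline\Cy$ and equals $g$ on the base, and the maximum principle gives
\[
0\le P_{t}g\le K_{t}*g.
\]
By density this holds for all $0\le g\in L^{1}(\Omega)$, extended by zero. Young's inequality now gives the contraction property and \eqref{young}.

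For $x\in\overline\Omega$, the ball of center $(x,t)$ and radius $t/2$ does not meet the base. In its intersection with $\Cy$, the function $P_{y}g$ is harmonic, bounded by $\|g\|_{\infty}$, and zero on $\partial_{L}\Cy$. Dilate by $1/t$ and apply the local interior and boundary Schauder estimates \cite[Chapter 6]{GT}. Their constants are uniform for $t\le1$, because the dilation only flattens the boundary. This gives \eqref{schauder}.
\hfill$\Box$

\begin{lema}\label{lem-rep}
Let $u=v(\cdot,0)$ be a weak solution. Then $v(\cdot,y)=P_{y}u$ and $v_{y}(\cdot,y)=-P_{y}(u^{p})$ for $y>0$, and
\begin{equation}\label{duhamel}
u=P_{t}u+\int_{0}^{t}P_{y}(u^{p})\,dy\qquad\text{for all }t>0.
\end{equation}
Both $u$ and $v$ are positive and, for every $\delta>0$,
\begin{equation}\label{ltwo}
\int_{\Cy}v^{2}+\int_{\Omega\times(\delta,\infty)}|\nabla v|^{2}\le C(\Omega,\delta)\int_{\Omega}u^{2}.
\end{equation}
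\end{lema}

\noindent{\bf Proof.} The coefficient $v_{k}(y)=\int_{\Omega}v(\cdot,y)\varphi_{k}$ belongs to $H^{1}(0,\infty)$. Taking $\xi=\varphi_{k}(x)\zeta(y)$ in \eqref{weak}, we find $v_{k}''=\lambda_{k}v_{k}$ and $-v_{k}'(0)=(u^{p})_{k}$. Therefore
\[
v_{k}(y)=e^{-y\sqrt{\lambda_{k}}}u_{k},\qquad \sqrt{\lambda_{k}}\,u_{k}=(u^{p})_{k}.
\]
The second equality is the equation $A_{1/2}u=u^{p}$. The formulas for $v$ and $v_{y}$ follow, and integration in $y$ gives \eqref{duhamel}. Since $v\ge0$ is harmonic and nontrivial, $v>0$ in $\Cy$. Then $u\ge P_{1}u>0$ by \eqref{duhamel}. Finally, the left side of \eqref{ltwo} equals
\[
\sum_{k}\Big(\frac{1}{2\sqrt{\lambda_{k}}}+\sqrt{\lambda_{k}}\,e^{-2\delta\sqrt{\lambda_{k}}}\Big)u_{k}^{2},
\]
and the factor in parentheses is bounded in $k$.
\hfill$\Box$

\section{Existence and regularity of solutions}\label{sec-reg}

All the H\"older regularity that we need comes from one linear estimate. In this section $\Delta$ acts on the variable $x$ only.

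\begin{lema}\label{lem-holder}
Suppose that either $s=0$ and $g\in L^{\infty}(\Omega)$, or $0<s<2$ and $g\in C^{s}$ vanishes on $\partial\Omega$. Then, for $0\le r<3$,
\[
\|\Delta P_{y+t}g\|_{C^{r}}\le Ct^{s-r-2}\qquad\text{for all }y\ge0,\ 0<t\le1,
\]
with $C$ independent of $y$ and $t$.
\end{lema}

\noindent{\bf Proof.} Given $t$, there is $h\in C^{\infty}(\overline\Omega)$ such that
\[
h=0\ \text{on }\partial\Omega,\qquad \|g-h\|_{\infty}\le Ct^{s},\qquad \|\Delta h\|_{\infty}\le Ct^{s-2}.
\]
Indeed, for $s=0$ take $h=0$. For $s>0$, extend $g$ to a function in $C^{s}(\R^{n})$ and convolve with a radial mollifier at scale $t$. The result satisfies both inequalities, so its boundary values are $O(t^{s})$. Subtract the harmonic function in $\Omega$ with these boundary values, which is $O(t^{s})$ by the maximum principle.

Since $h=0$ on $\partial\Omega$, we have $\Delta P_{t}h=P_{t}\Delta h$. Hence, by Lemma \ref{lem-P},
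\[
\|\Delta P_{t}g\|_{\infty}\le\|\Delta h\|_{\infty}+Ct^{-2}\|g-h\|_{\infty}\le Ct^{s-2}.
\]
To conclude, write $\Delta P_{y+t}g=P_{t/2}(P_{y}\Delta P_{t/2}g)$, with $P_{0}$ the identity, and apply \eqref{schauder}.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{teo-reg}.} {\it Step 1: existence.} By \eqref{trace}, the infimum $I$ of $\int_{\Cy}|\nabla w|^{2}$ among $w\in H$ with $\int_{\Omega}|w|^{p+1}=1$ is positive and attained. If $w$ is a minimizer, so is $|w|$, and $v=I^{1/(p-1)}|w|$ satisfies \eqref{weak}.

\smallskip

{\it Step 2: boundedness.} Let $u$ be any weak solution, so that $u\in L^{p+1}(\Omega)$. Suppose that $u\in L^{q}(\Omega)$ with $p+1\le q<\infty$, and let $q\le b\le\infty$. By \eqref{duhamel} and \eqref{young},
\[
\|u\|_{b}\le C\|u\|_{q}+C\|u\|_{q}^{p}\int_{0}^{1}y^{-n(p/q-1/b)}\,dy.
\]
The integral converges if
\[
\frac1q-\frac1b<\frac1n-\frac{p-1}{p+1}=\frac{\sigma}{n(p+1)}.
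\]
Thus $1/q$ can be lowered by a fixed amount each time, and $u\in L^{\infty}(\Omega)$ after finitely many steps.

\smallskip

{\it Step 3: H\"older regularity.} Let $g=u^{p}$. By Lemma \ref{lem-rep}, $v_{yyy}(\cdot,y)=\Delta P_{y}g$. Taylor's formula at height $y+1$ gives, for $y>0$,
\[
v(\cdot,y)=\Big(v-v_{y}+\frac12v_{yy}\Big)(\cdot,y+1)-\frac12\int_{0}^{1}t^{2}\,\Delta P_{y+t}g\,dt.
\]
The first term on the right is smooth in $\overline\Cy$. Suppose that $g$ and $s$ are as in Lemma \ref{lem-holder}, and let $0\le r<s+1$. The $C^{r}$ norm of the integrand is at most $Ct^{s-r}$, which is integrable. By dominated convergence, $y\mapsto v(\cdot,y)$ extends to a continuous map from $[0,\infty)$ to $C^{r}$. In particular, $u\in C^{r}$ and $u=0$ on $\partial\Omega$.

We use this three times. With $s=0$, it gives $u\in C^{r}$ for all $r<1$. Then $g=u^{p}$ is admissible for every $s<1$, and so $u\in C^{r}$ for all $r<2$. Since $\nabla g=pu^{p-1}\nabla u$, now $g$ is admissible for every $s<\min\{2,p\}$. Hence $u\in C^{r}$ for all $r<\min\{3,p+1\}$.
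\hfill$\Box$

\begin{remark}\label{rem-c1}{\rm
We also have $v\in C^{1}(\overline\Cy)$, with $\partial_{\nu}v=u^{p}$ pointwise on $\Omega$. Indeed, $v$ and $\nabla_{x}v$ are continuous in $\overline\Cy$ by Step 3. Moreover, $-v_{y}=P_{y}(u^{p})\to u^{p}$ uniformly as $y\to0$, because $P_{y}$ is a contraction and $u^{p}$ is a uniform limit of functions in $C_{c}^{\infty}(\Omega)$.}
\end{remark}

\section{Stability near the boundary}\label{sec-stable}

The essential feature of the next statement is that the ball does not depend on the solution.

\begin{prop}\label{prop-stable}
For each $x_{0}\in\partial\Omega$ there is an open ball $B\subset\R^{n+1}$, containing $(x_{0},0)$ and depending only on $\Omega$ and $x_{0}$, such that every weak solution of \eqref{main} satisfies
\begin{equation}\label{stable}
p\int_{\Omega}u^{p-1}\psi^{2}\le\int_{\Cy}|\nabla\psi|^{2}
\end{equation}
for all $\psi\in C^{1}(\overline\Cy)$ that vanish on $\partial_{L}\Cy$ and outside $B$.
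\end{prop}

\noindent{\bf Proof.} {\it Step 1: choice of the ball.} Place the origin on the outer normal line at $x_{0}$, at a small distance $\rho$, and rotate so that $x_{0}=\rho e_{n}$. If $\rho$ is small enough, then within $\{|x|<8\rho\}$ the domain $\Omega$ is given by
\[
x_{n}>\gamma(x'),\qquad\text{where }\gamma(0)=\rho\ \text{ and }\ |\nabla\gamma|\le1/4.
\]
(When $n=1$, read $x'=0$.) Let $B=\{|z|<2\rho\}$ and, for $0<\lambda\le2\rho$,
\[
D_{\lambda}=\{z\in\Omega\times[0,\infty)\mid|z|<\lambda\},\qquad
\Sigma_{\lambda}=\{x\in\Omega\mid|x|<\lambda\}.
\]

The inversion $z\mapsto\lambda^{2}z/|z|^{2}$ maps $D_{\lambda}$ into $\Omega\times[0,\infty)$. To see this, let $z=(x,y)\in D_{\lambda}$ and $\tau=\lambda^{2}/|z|^{2}>1$. We have
\[
x_{n}>\rho-|x'|/4>\rho/2>|x'|/4.
\]
Hence $|\tau x|\le\lambda^{2}/|z|<8\rho$, and
\[
\tau x_{n}-\gamma(\tau x')\ge x_{n}-\gamma(x')+(\tau-1)(x_{n}-|x'|/4)>0.
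\]

{\it Step 2: a supersolution of the linearized problem.} By Step 1 we may define in $\overline{D_{\lambda}}$ the functions
\[
v_{\lambda}(z)=\Big(\frac{\lambda}{|z|}\Big)^{n-1}v\Big(\frac{\lambda^{2}z}{|z|^{2}}\Big),\qquad w_{\lambda}=v_{\lambda}-v.
\]
Since $v_{\lambda}$ is a Kelvin transform in $\R^{n+1}$, the function $w_{\lambda}$ is harmonic. It is $C^{1}$ up to the boundary by Remark \ref{rem-c1}, it vanishes on $\{|z|=\lambda\}$, and it is nonnegative on $\partial_{L}\Cy$. On $\Sigma_{\lambda}$ we have $v_{\lambda}>0$ and
\[
\partial_{\nu}v_{\lambda}=\Big(\frac{\lambda}{|x|}\Big)^{n+1}u^{p}\Big(\frac{\lambda^{2}x}{|x|^{2}}\Big)=\Big(\frac{\lambda}{|x|}\Big)^{\sigma}v_{\lambda}^{p}>v_{\lambda}^{p}.
\]
By convexity of the power, whatever the sign of $w_{\lambda}$,
\begin{equation}\label{strict}
\partial_{\nu}w_{\lambda}>v_{\lambda}^{p}-u^{p}\ge pu^{p-1}w_{\lambda}\qquad\text{on }\Sigma_{\lambda}.
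\end{equation}
Therefore
\begin{equation}\label{super}
\int_{D_{\lambda}}\nabla w_{\lambda}\cdot\nabla\xi\ge p\int_{\Sigma_{\lambda}}u^{p-1}w_{\lambda}\,\xi
\end{equation}
for every Lipschitz function $\xi\ge0$ in $\overline\Cy$ that vanishes on $\partial_{L}\Cy$ and for $|z|\ge\lambda$. (The corners of $D_{\lambda}$ play no role: integrate by parts against $(\xi-\varepsilon)^{+}$ and let $\varepsilon\to0$.)

\smallskip

{\it Step 3: its sign.} Let $S$ be the set of $\lambda\in(0,2\rho]$ such that $w_{\lambda}\ge0$ in $D_{\lambda}$. It is closed in $(0,2\rho]$, and it contains $(0,\rho/2]$, where $D_{\lambda}$ is empty. If $\lambda\in S$, then
\begin{equation}\label{positive}
w_{\lambda}>0\quad\text{on }\Sigma_{\lambda},
\end{equation}
since at a zero we would have $\partial_{\nu}w_{\lambda}\le0$, contrary to \eqref{strict}.

To see that $S$ is open, let $N_{\mu}=\{x\in\Sigma_{\mu}\mid w_{\mu}(x,0)<0\}$ for $\mu\in(0,2\rho]$. Apply \eqref{super} at radius $\mu$ with $\xi=\max\{-w_{\mu},0\}$, extended by zero. By H\"older's inequality and \eqref{trace},
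\[
\int_{\Cy}|\nabla\xi|^{2}\le p\int_{N_{\mu}}u^{p-1}\xi^{2}\le C\Big(\int_{N_{\mu}}u^{p+1}\Big)^{\frac{p-1}{p+1}}\int_{\Cy}|\nabla\xi|^{2}.
\]
Let $\mu\to\lambda\in S$. By \eqref{positive}, each $x\in\Omega$ with $|x|\ne\lambda$ eventually lies outside $N_{\mu}$, so $\int_{N_{\mu}}u^{p+1}\to0$ by dominated convergence. Thus $\xi\equiv0$, that is, $\mu\in S$, for all $\mu$ near $\lambda$. We conclude that $S=(0,2\rho]$.

\smallskip

{\it Step 4: stability.} Let $w=w_{2\rho}\ge0$, and take $\xi=\psi^{2}/(w+\varepsilon)$ in \eqref{super}, with $\varepsilon>0$. Since
\[
\nabla w\cdot\nabla\xi=|\nabla\psi|^{2}-\Big|\nabla\psi-\frac{\psi\nabla w}{w+\varepsilon}\Big|^{2}\le|\nabla\psi|^{2},
\]
we obtain
\[
p\int_{\Sigma_{2\rho}}u^{p-1}\frac{w}{w+\varepsilon}\,\psi^{2}\le\int_{\Cy}|\nabla\psi|^{2}.
\]
Letting $\varepsilon\to0$ and using \eqref{positive}, we arrive at \eqref{stable}.
\hfill$\Box$

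\section{A priori estimates}\label{sec-ap}

Stability controls the energy near the boundary, and the Pohozaev identity carries this control to the whole domain.

\medskip

\noindent{\bf Proof of Theorem \ref{teo-ap}.} Taking $\xi=v$ in \eqref{weak}, we have
\[
E:=\int_{\Omega}u^{p+1}=\int_{\Cy}|\nabla v|^{2}.
\]

{\it Step 1: the energy near the boundary.} Let $x_{0}$ and $B$ be as in Proposition \ref{prop-stable}, and fix $\eta\in C_{c}^{\infty}(B)$ equal to $1$ in a neighborhood of $(x_{0},0)$. Using \eqref{stable} with $\psi=\eta v$, and then \eqref{weak} with $\xi=\eta^{2}v$, we get
\[
p\int_{\Omega}\eta^{2}u^{p+1}\le\int_{\Cy}|\nabla(\eta v)|^{2}=\int_{\Omega}\eta^{2}u^{p+1}+\int_{\Cy}v^{2}|\nabla\eta|^{2}.
\]
Since $p>1$, it follows that
\[
\int_{\Omega}\eta^{2}u^{p+1}+\int_{\Cy}|\nabla(\eta v)|^{2}\le\frac{p+1}{p-1}\int_{\Cy}v^{2}|\nabla\eta|^{2}.
\]
Finitely many of these neighborhoods cover $\partial\Omega\times\{0\}$. For some $\delta=\delta(\Omega)>0$ they also cover $(\Omega\setminus K)\times[0,\delta]$, where $K=\{x\in\Omega\mid\operatorname{dist}(x,\partial\Omega)\ge\delta\}$. Adding the corresponding inequalities and using \eqref{ltwo}, we find
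\begin{equation}\label{collar}
R:=\int_{\Omega\setminus K}u^{p+1}+\int_{\Cy\setminus(K\times[0,\delta])}|\nabla v|^{2}\le C(\Omega)\,\frac{p+1}{p-1}\int_{\Omega}u^{2}.
\end{equation}

{\it Step 2: the total energy.} Fix $\chi\in C_{c}^{\infty}(\Omega\times\R)$ equal to $1$ near $K\times[0,\delta]$, and let $X(z)=\chi(z)z$. The vector field
\[
(X\cdot\nabla v)\nabla v-\tfrac12|\nabla v|^{2}X
\]
is continuous in $\overline\Cy$, has compact support, and vanishes near $\partial_{L}\Cy$. Since $X$ is tangent to the base, its outer normal component there is $u^{p}\chi\,x\cdot\nabla u$. Using that $v$ is harmonic, the divergence theorem gives the Pohozaev identity
\[
\int_{\Cy}\Big(\nabla v\cdot DX\,\nabla v-\frac12|\nabla v|^{2}\operatorname{div}X\Big)
=-\int_{\Omega}\frac{u^{p+1}}{p+1}\operatorname{div}_{x}(\chi x).
\]
On $K\times[0,\delta]$ the first integrand equals $-\frac{n-1}{2}|\nabla v|^{2}$, and on $K$ the second equals $\frac{n}{p+1}u^{p+1}$. Elsewhere we only use $|DX|\le C(\Omega)$. Hence
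\[
\frac{\sigma}{2(p+1)}\,E=\Big(\frac{n}{p+1}-\frac{n-1}{2}\Big)E\le C(\Omega)R.
\]
Together with \eqref{collar}, this proves \eqref{reverse}. By H\"older's inequality, $E\le C(p,\Omega)E^{2/(p+1)}$, and therefore $E\le C(p,\Omega)$.

\smallskip

{\it Step 3: the supremum.} Let $M=\|u\|_{\infty}$, which is finite by Theorem \ref{teo-reg}. By \eqref{duhamel} and Lemma \ref{lem-P},
\[
M\le C\,(t^{-n}E)^{1/(p+1)}+tM^{p}\qquad\text{for all }t>0.
\]
The choice $t=\frac12M^{1-p}$ gives $M^{p+1}\le CM^{n(p-1)}E$. Since $p+1-n(p-1)=\sigma>0$, we conclude that $M^{\sigma}\le CE\le C(p,\Omega)$, which is \eqref{bound}.
\hfill$\Box$

\end{document}
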